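\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem*{Di}{Discussion}
\newtheorem*{Ex}{Example}

\DeclareMathOperator{\supp}{supp}
\newcommand{\fr}{\mathfrak}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\squ}{\mathbin{\square}}
\newcommand{\sqs}{\mathbin{\square_*}}
\newcommand{\Mf}{M_{\rm fin}}
\newcommand{\Mi}{M_{\rm inf}}
\newcommand{\LA}{M_0(H)''_{\,LA}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Hypergroups and symmetric spaces]{Arens products for convolution algebras
of hypergroups and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

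\begin{abstract}
Losert described the topological centres of $L^1(H)''$ and $M(H)''$ for
Ch\'ebli--Trim\`eche hypergroups $H$. We extend his theorem on $L^1(H)''$ to all
second countable hypergroups with a Haar measure and give a corresponding
decomposition for $M(H)''$. We then decide strong Arens irregularity of $L^1(H)$
for all Ch\'ebli--Trim\`eche hypergroups, and of both $L^1(G//K)$ and $M(G//K)$
for non-compact semisimple Lie groups of any real rank and for all motion groups
$\R^d\rtimes K$.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
The first Arens product on the second dual of a Banach algebra $(M,\star)$ is
built in three steps:
\[
\la h\cdot\mu,\nu\ra=\la h,\mu\star\nu\ra,\qquad
\la\fr n\odot h,\mu\ra=\la\fr n,h\cdot\mu\ra,\qquad
\la\fr m\squ\fr n,h\ra=\la\fr m,\fr n\odot h\ra,
\]
where $\mu,\nu\in M$, $h\in M'$, $\fr m,\fr n\in M''$. It is weak* continuous in
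the left factor. The elements $\fr m$ for which $\fr n\mapsto\fr m\squ\fr n$ is
weak* continuous as well form a closed subalgebra $Z_t(M'')\supseteq M$, the
\emph{topological centre}. For commutative $M$ this is the algebraic centre of
$M''$, and such an $M$ is \emph{strongly Arens irregular} if $Z_t(M'')=M$
(see \cite{Da}).

For a locally compact group $G$ one has $Z_t(L^1(G)'')=L^1(G)$ by \cite{LL} and
$Z_t(M(G)'')=M(G)$ by \cite{LN}. Losert \cite{Lo} discovered that both equalities
can fail for hypergroups, even for the double coset space $G//K$ of a compact
subgroup $K$. He considered Ch\'ebli--Trim\`eche hypergroups $H=[0,\infty[$ whose
Sturm--Liouville function $A$ is $C^2$ (see the Appendix), and proved
\[
Z_t(L^1(H)'')=L^1(H)\oplus Z^\infty(H),\qquad
Z_t(M(H)'')=M(H)\oplus Z^\infty(H)\oplus\LA .
\]
Here $Z^\infty(H)$ is defined by annihilation conditions at infinity, and $\LA$
is a non-zero left annihilator. With $2\rho=\lim_{x\to\infty}A'(x)/A(x)$, he
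showed that $Z^\infty(H)\ne\{0\}$ if $\rho=0$ and that $Z^\infty(H)=\{0\}$ if
$A(x)e^{-2\rho x}$ is bounded. This includes the semisimple groups of real rank
one and the groups $\R^d\rtimes SO(d)$, $d\ge2$. The preprint \cite{Sa}, which we
do not use, considers less regular $A$ and states a criterion in terms of a limit
measure under an additional spectral hypothesis. For general hypergroups, the
earlier results known to us concern compact $H$ or positive elements of
$Z_t(L^1(H)'')$; see \cite[Remarks 4 and 6]{Lo}.

The proofs in \cite{Lo} depend on the absolute continuity of
$\delta_x\star\delta_y$ for $x,y\neq0$. This property is lost in higher rank.

\begin{Ex}
Let $G=SL(3,\R)$, $K=SO(3)$. The logarithms of the singular values identify
$G//K$ with the cone $\{t_1\ge t_2\ge t_3,\ \sum t_i=0\}$. Take $x=(2,-1,-1)$.
For every $k\in K$ the least singular value of $e^xke^x$ equals $e^{-2}$. So
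$\delta_x\star\delta_x$ lives on the line $t_3=-2$ and is singular.
\end{Ex}

In Theorem 1 we prove Losert's formula for $Z_t(L^1(H)'')$ for \emph{every} second
countable hypergroup with a Haar measure, commutative or not. Theorem 2 gives a
decomposition of $Z_t(M(H)'')$ in the same generality, which contains his second
formula. Then we turn to three families.
\begin{itemize}
\item For a Ch\'ebli--Trim\`eche hypergroup, $L^1(H)$ is strongly Arens irregular
if and only if $A(x)e^{-2\rho x}$ is bounded, and $Z^\infty(H)$ is found explicitly
in all cases (Theorem 3).
\item For a non-compact semisimple group of any real rank, $L^1(G//K)$ is strongly
Arens irregular. The algebra $M(G//K)$ is not, and the additional part of the
centre is exactly the left annihilator (Theorem 4).
\item For $G=\R^d\rtimes K$, each of the two algebras is strongly Arens irregular if
and only if $K$ has a finite orbit other than $\{0\}$ (Theorem 5).
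\end{itemize}
The main new steps are a counting argument at infinity (Lemma 2), which replaces
the kernel estimates of \cite{Lo}, and Propositions 1(b), 2(b),(c) and 3. We also
use Neufang's factorization method (\cite{N}, \cite{LN}) and several ideas from
\cite{Lo}, indicated where they occur.

\medskip\noindent
{\bf Some basics.} Throughout, $H$ is a second countable hypergroup (\cite{Jew},
\cite{BH}) with neutral element $o$ and a left Haar measure $\lambda_H$. We regard
$L^1(H)$ as the space of absolutely continuous measures in $M(H)$, and bounded
Borel functions as elements of $M(H)'$. The measures in $L^1(H)$ of total mass $0$
form $L^1_0(H)$. For a closed subspace $X\subseteq M(H)$, the space $X''$ is its
weak* closure in $M(H)''$; thus $X''\cap M(H)=X$. Put
\begin{gather*}
M_0(H)=\{\mu\in M(H):\mu(\{o\})=0\},\\
\LA=\{\fr m\in M_0(H)'':\fr m\squ M_0(H)''=\{0\}\}.
\end{gather*}
We use the following standard facts (\cite[\S\S3--5]{Jew}, \cite[Ch.\,1]{BH}).
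\begin{itemize}
\item[(H1)] If $C,D$ are compact, so is $C\star D$, and $C\star\{y\}$,
$\{y\}\star C$ miss $D$ for all $y$ outside some compact set. The actions of $M(H)$
on $M(H)'$ preserve $C_0(H)$.
\item[(H2)] $L^1(H)$ is a closed ideal of $M(H)$. For $u\in L^1(H)$ the maps
$x\mapsto\delta_x\star u$ and $x\mapsto u\star\delta_x$ are norm continuous. If
$|u|\le c\lambda_H$, then $|\delta_x\star u|\le c\lambda_H$.
\end{itemize}
We fix compact sets $C_1\subseteq C_2\subseteq\dots$ whose interiors cover $H$.
By $(u_n)$ we denote any sequence of probability measures with bounded densities
whose compact supports shrink to $\{o\}$. It is an approximate identity for
$L^1(H)$. Cluster points in a second dual refer to the weak* topology.
Grothendieck's theorem \cite{Gr} says that weak* convergent sequences in
$L^1(H)''$ converge weakly. Convolution on a Euclidean space is written $*$, and
$\hat\mu(\xi)=\int e^{-i\la\xi,t\ra}d\mu(t)$.

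\section{Main results}
We begin with the properties of convolution needed for the three families. They
are proved in Section 2 and play no role in Theorems 1 and 2.

In the first two families $H$ is commutative and is a closed convex cone in a
Euclidean space $\fr a$, with $o=0$ and a distinguished vector $x_0\in H\setminus\{0\}$.
The following property will hold.
\begin{itemize}
\item[(A)] $\supp(\delta_x\star\delta_y)\subseteq\{t:|t-y|\le|x|\}$ for all $x,y$.
There are probability measures $\nu_x$ on $\fr a$ such that, for $y=sx_0$ and
$s\to\infty$, we have $\delta_{-y}*(\delta_x\star\delta_y)\to\nu_x$ in the topology
$\sigma(M(\fr a),C_0(\fr a))$, uniformly for $x$ in compact sets.
\end{itemize}
As in \cite{Lo} we then define $S\colon M(H)\to M(\fr a)$ by $S\mu=\int\nu_x\,d\mu(x)$.
For a Ch\'ebli--Trim\`eche hypergroup, $\fr a=\R$ and $x_0=1$; we only assume that
$A$ is $C^1$.

\begin{Pro}
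Let $H$ be a Ch\'ebli--Trim\`eche hypergroup.

{\rm(a)} Property {\rm(A)} holds, $S$ is multiplicative, and $S(L^1_0(H))\neq\{0\}$.
For $u\in L^1(H)$ we have $Su\in L^1(\R)$ and
$\lim_{y\to\infty}\|u\star\delta_y-Su*\delta_y\|=0$.

{\rm(b)} If $A(x)e^{-2\rho x}$ is unbounded, then $\lim_{x\to\infty}\|v*\nu_x\|=0$
for all $v\in L^1_0(\R)$.

{\rm(c)} If $A(x)e^{-2\rho x}$ is bounded, then $\delta_{-x}*\nu_x$ converges in
distribution, as $x\to\infty$, to a probability measure $\nu_\infty$, and
$\hat\nu_\infty$ has no real zeros.
\end{Pro}

By a \emph{semisimple pair} $(G,K)$ we mean a non-compact connected semisimple Lie
group with finite centre and a maximal compact subgroup. We use the customary
notation \cite{He}: $\fr g=\fr k\oplus\fr p$ is the Cartan decomposition, $\fr p$
is normed by the Killing form, $\fr a\subseteq\fr p$ is maximal abelian, and
$\fr a^+$ is an open Weyl chamber. The map $x\mapsto Ke^xK$ identifies
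$\overline{\fr a^+}$ with the commutative hypergroup $H=G//K$. Let $x_0$ be the
vector on which all simple roots equal $1$. Let $d\omega$ be normalized surface
measure on the unit sphere $\Sp$ of $\fr p$, and let $\sigma_t\in M(H)$ be its image
under $\omega\mapsto Ke^{t\omega}K$.

\begin{Pro}
Let $H=G//K$ for a semisimple pair.

{\rm(a)} Property {\rm(A)} holds.

{\rm(b)} For $u\in L^1(H)$ and $\ep>0$ there is $C>0$ such that
\[\|\mu\star u\|\le\ep\|\mu\|+C\|S\mu\|\qquad(\mu\in M(H)).\]

{\rm(c)} There is $C>0$ such that for $s,t\in[1,3]$ and $y\neq0$ we have
$\sigma_t\star\delta_y\in L^1(H)$ and
\[\|(\sigma_t-\sigma_s)\star\delta_y\|\le C\bigl(|t-s|/\min(|y|,1)\bigr)^{1/3}.\]
If $f$ is a bounded Borel function on $H$, then
$\lim_{y\to0}\la f,\sigma_t\star\delta_y\ra=\la f,\sigma_t\ra$ for almost all $t\in[1,2]$.
\end{Pro}

For a closed subgroup $K\subseteq O(d)$, $d\ge1$, the hypergroup
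$(\R^d\rtimes K)//K$ is the space of $K$-orbits in $\R^d$. Its measure algebra
consists of the $K$-invariant elements of $(M(\R^d),*)$. Let $m_y$ be the invariant
probability measure on $Ky$, and put
\[f_R(x)=R^{-d}e^{-\pi|x|^2/R^2}e^{i|x|^2/(2R)}\qquad(R>0).\]
These functions are radial, and $\|f_R\|_1=1$.

\begin{Pro}
{\rm(a)} $\lim_{R\to\infty}\|f_R*\mu\|=\int e^{-\pi|\xi|^2}|\hat\mu(\xi)|\,d\xi$ for
$\mu\in M(\R^d)$.

{\rm(b)} If every non-zero vector has an infinite $K$-orbit, then
\[
\lim_{|y|\to\infty}\int e^{-\pi|\xi|^2}|\hat m_y(\xi)|\,d\xi=0,\qquad
\lim_{R\to\infty}\limsup_{|y|\to\infty}\|f_R*m_y\|=0 .
\]
\end{Pro}

Now let $H$ be arbitrary again.

\begin{Di}
($\alpha$) We localize in $M(H)''$ as in \cite{LP} and \cite{Lo}. For a Borel set
$B$, let $c_B$ be the second adjoint of restriction of measures to $B$. It is a
weak* continuous projection onto $M(B)''$, and
$\|\fr m\|=\|c_B\fr m\|+\|c_{H\setminus B}\fr m\|$. We say that $\fr m$ is
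\emph{carried by} $B$ if $c_B\fr m=\fr m$ and \emph{vanishes on} $B$ if
$c_B\fr m=0$. By additivity of the norm, $(c_{B_j}\fr m)$ is norm convergent for
every increasing sequence $(B_j)$. Hence
\[M(H)''=\Mf\oplus\Mi ,\]
where $\Mf$ is the norm closure of $\bigcup_jM(C_j)''$ and $\Mi$ consists of the
elements vanishing on all compact sets.

($\beta$) By (H1), $\Mi$ is invariant under multiplication by $M(H)$ on either side.
For every compact $C$, each $\fr n\in\Mi$ is a weak* limit of measures of norm at
most $\|\fr n\|$ with compact support in $H\setminus C$. In particular, if an
operator $T$ on $M(H)$ satisfies $\|T\mu\|\le\int g\,d|\mu|$ with $g$ bounded, then
\begin{equation}\label{inf}
\|T''\fr n\|\le\|\fr n\|\limsup_{y\to\infty}g(y)\qquad(\fr n\in\Mi).
\end{equation}
\end{Di}

\begin{Lem}
{\rm(a)} Let $(v_n)$ be bounded in $M(H)$ and $I=\{\mu:\|\mu\star v_n-\mu\|\to0\}$.
If $\fr m\in Z_t(M(H)'')\cap I''$, then $\fr m\squ v_n\to\fr m$ weak*.

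{\rm(b)} $Z_t(L^1(H)'')=Z_t(M(H)'')\cap L^1(H)''$, and every $\fr m$ in this space
satisfies $\|\fr m\squ u_n-\fr m\|\to0$.

{\rm(c)} For $u\in L^1(H)$, the map $\fr n\mapsto u\squ\fr n$ is weak*-to-norm
continuous on the unit ball of each $M(C_j)''$. Both $u\squ\Mf$ and $\Mf\squ u$ lie
in $L^1(H)$.
\end{Lem}
\begin{proof}
(a) For a cluster point $\fr e$ of $(v_n)$ we have $\mu\squ\fr e=\mu$ on $I$, hence
$\fr m\squ\fr e=\fr m$. As $\fr m$ is in the topological centre, every cluster point
of $(\fr m\squ v_n)$ has the form $\fr m\squ\fr e$.

(b) Let $\fr m\in Z_t(L^1(H)'')$. The same argument gives $\fr m\squ u_n\to\fr m$
weak*. As in \cite{Lo}, Grothendieck's theorem makes this a weak limit. So $\fr m$
is in the norm closure of $\fr m\squ L^1(H)$, and norm convergence follows. The maps
$\fr n\mapsto\fr m\squ(u_n\squ\fr n)$ are weak* continuous on $M(H)''$. Thus
$\fr m\squ u_n$, and hence $\fr m$, lies in $Z_t(M(H)'')$. The other inclusion is clear.

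(c) By (H2), the Bochner integrals $u\star\mu=\int u\star\delta_x\,d\mu(x)$ and
$\mu\star u=\int\delta_x\star u\,d\mu(x)$ define compact operators
$M(C_j)\to L^1(H)$. Pass to their second adjoints.
\end{proof}

Widely separated translates are a familiar tool for groups (\cite{LL}, \cite{BIP}).
The next argument uses only their supports. It therefore applies to hypergroups,
where translation need not be isometric.

\begin{Lem}
If $\fr m\in Z_t(M(H)'')\cap\Mi$, then $\fr m\squ\Mi=\{0\}$.
\end{Lem}
\begin{proof}
Otherwise $|\la\fr m\squ\fr n,F\ra|>1$ for some $F\in M(H)'$ and $\fr n\in\Mi$ with
$\|\fr n\|\le1$. By ($\beta$), (H1) and weak* continuity we can choose inductively
compactly supported measures $\mu_j$ such that
\[\|\mu_j\|\le1,\qquad|\la\fr m\squ\mu_j,F\ra|>1,\]
and the compact sets $D_j=C_j\star\supp\mu_j$ are pairwise disjoint.

Take an uncountable family $\mathcal J$ of infinite subsets of $\N$ with pairwise
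finite intersections, and put $B_J=\bigcup_{j\in J}D_j$. Any two of the sets $B_J$
have compact intersection, and $\fr m\squ\mu_j\in\Mi$. Therefore
\[\sum_{J\in\mathcal J}\|c_{B_J}(\fr m\squ\mu_j)\|\le\|\fr m\|\qquad\text{for each }j.\]
So there is $J\in\mathcal J$ such that \emph{all} $\fr m\squ\mu_j$ vanish on $B_J$.
Let $\fr p$ be a cluster point of $(\mu_j)_{j\in J}$. Continuity in the right factor
shows that $\fr m\squ\fr p$ vanishes on $B_J$ and that $|\la\fr m\squ\fr p,F\ra|\ge1$.

On the other hand, if $\mu$ has compact support, then $\mu\star\mu_j$ is carried by
$D_j$ for large $j$, so $\mu\squ\fr p$ is carried by $B_J$. Such measures $\mu$ are
weak* dense in $M(H)''$. Continuity in the left factor shows that $\fr m\squ\fr p$ is
carried by $B_J$. Hence $\fr m\squ\fr p=0$, a contradiction.
\end{proof}

\begin{Thm}
Let $H$ be a second countable hypergroup with a left Haar measure. Let $Z^\infty(H)$
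be the set of all $\fr m\in L^1(H)''\cap\Mi$ such that
\begin{itemize}
\item[(Z1)] $\|\fr m\squ u_n-\fr m\|\to0$,
\item[(Z2)] $\fr m\squ\Mi=\{0\}$,
\item[(Z3)] $y\mapsto\la\fr m\squ\delta_y,f\ra$ belongs to $C_0(H)$ for every
$f\in L^\infty(H)$.
\end{itemize}
Then $Z^\infty(H)=Z_t(L^1(H)'')\cap\Mi$ and
\[Z_t(L^1(H)'')=L^1(H)\oplus Z^\infty(H).\]
\end{Thm}
\begin{proof}
Let $\fr m\in Z^\infty(H)$, $f\in L^\infty(H)$, and let $g$ be the function in (Z3).
We claim that $\la\fr m\squ\fr n,f\ra=\la\fr n,g\ra$ for all $\fr n\in M(H)''$.
By (Z1) and (H2), $\fr m\squ\mu=\int\fr m\squ\delta_y\,d\mu(y)$ as a Bochner integral,
so the claim holds on $M(H)$. By (Z1) and Lemma 1(c), both sides are weak* continuous
on the unit ball of $M(C_j)''$, so it holds on $\Mf$. On $\Mi$ both sides are zero.
This proves the claim, and hence $\fr m\in Z_t(L^1(H)'')$.

Conversely, let $\fr m\in Z_t(L^1(H)'')$ and write $\fr m=\fr m_1+\fr m_2$ with
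$\fr m_1\in\Mf$, $\fr m_2\in\Mi$. We have $\fr m_1\squ u_n\in L^1(H)$ and
$\fr m_2\squ u_n\in\Mi$. Lemma 1(b) therefore gives
$\fr m_1=\lim\fr m_1\squ u_n\in L^1(H)$, so that $\fr m_2\in Z_t(L^1(H)'')\cap\Mi$.
It satisfies (Z1) and (Z2) by Lemmas 1(b) and 2. The function in (Z3) is continuous
by (Z1) and (H2). If $y_j\to\infty$, the cluster points of $(\delta_{y_j})$ lie in
$\Mi$, and so $\fr m_2\squ\delta_{y_j}\to0$ weak*. This is (Z3).
\end{proof}

\begin{Rem}
For commutative $H$ our definition of $Z^\infty(H)$ agrees with that in
\cite[Theorem 1]{Lo}, where $L^1(H)''\cap\Mi$ is written $L_0^\infty(H)^\perp$.
By Cohen's factorization theorem, (Z1) means $\fr m\in L^1(H)\squ L_0^\infty(H)^\perp$.
Given (Z1), it suffices to test (Z2) on $L_0^\infty(H)^\perp$, and the function in
(Z3) represents $\fr m\odot f$.
\end{Rem}

\begin{Cor}[\bf to Theorem 1]
Let $H$ be commutative and non-compact.

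{\rm(a)} $Z^\infty(H)$ is contained in the closed linear span of $L^1_0(H)\squ\Mi$.

{\rm(b)} Let $u\in L^1(H)$, $\fr p\in\Mi$. If
$u\squ\fr p\squ\fr n=u\squ\fr n\squ\fr p=0$ for all $\fr n\in\Mi$, then
$u\squ\fr p\in Z^\infty(H)$.
\end{Cor}
\begin{proof}
(a) We follow \cite[Corollary 1]{Lo}. Let $\fr m\in Z^\infty(H)$ and
$v_n=u_1\star\delta_{y_n}$ with $y_n\to\infty$. By (Z2), $\fr m\squ v_n\to0$ weak*,
hence weakly. So $(u_n-v_n)\squ\fr m\to\fr m$ weakly.

(b) By assumption $u\squ\fr p$ commutes with $\Mi$. For $\fr n\in\Mf$ the element
$u\squ\fr n\in L^1(H)$ is central, and so
$u\squ\fr p\squ\fr n=\fr p\squ(u\squ\fr n)=\fr n\squ u\squ\fr p$.
\end{proof}

For $M(H)''$ we need a version of the factorization method of \cite{N} and
\cite[Lemma 3]{LN}.

\begin{Lem}
Let $\Omega$ be a second countable locally compact space and
$T\colon M(H)\to M(\Omega)$ a bounded operator. Suppose that for every sequence
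$(\phi_j)$ in the unit ball of $C_c(\Omega)$ there are probability measures $v_j$ on
$H$ and $F,F_0\in M(H)'$ with
\begin{equation}\label{fact}
\la F,\mu\star v_j\ra-\la\phi_j,T\mu\ra\longrightarrow\la F_0,\mu\ra
\qquad(\mu\in M(H)).
\end{equation}
Then $T''\fr m\in M(\Omega)$ for each $\fr m\in Z_t(M(H)'')$. If, moreover, the $v_j$
can be taken in $L^1(H)$ and $\fr m\squ L^1(H)=\{0\}$, then $T''\fr m=0$.
\end{Lem}
\begin{proof}
Choose $(\phi_j)$ so that each tail is dense in the unit ball of $C_0(\Omega)$. For a
free ultrafilter $\mathcal U$ on $\N$, let $\Phi_{\mathcal U}\in M(\Omega)'$ and
$\fr n_{\mathcal U}\in M(H)''$ be the weak* limits of $(\phi_j)$ and $(v_j)$ along
$\mathcal U$. By \eqref{fact}, $\fr n_{\mathcal U}\odot F=T'\Phi_{\mathcal U}+F_0$, whence
\[
\la T''\fr m,\Phi_{\mathcal U}\ra
=\lim_{\mathcal U}\la\fr m\squ v_j,F\ra-\la\fr m,F_0\ra .
\]
The right side is continuous in $\mathcal U\in\beta\N\setminus\N$. By Goldstine's
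theorem, $\mathcal U\mapsto\Phi_{\mathcal U}$ maps this compact space continuously
onto the unit ball of $M(\Omega)'$, so it is a quotient map. Thus $T''\fr m$ is weak*
continuous on that ball, i.e.\ $T''\fr m\in M(\Omega)$. Under the additional
assumptions $T''\fr m$ is constant on the ball, hence zero.
\end{proof}

\begin{Thm}
Let $H$ be as in Theorem 1 and put
\[Z^0(H)=\{\fr m\in Z_t(M(H)''):\fr m\squ L^1(H)=\{0\}\}.\]

{\rm(a)} $Z_t(M(H)'')=M(H)\oplus Z^\infty(H)\oplus Z^0(H)$.

{\rm(b)} The elements of $Z^0(H)$ vanish on every closed $\lambda_H$-null set. If
$\{o\}$ is a null set, then $\LA\subseteq Z^0(H)$.

{\rm(c)} Suppose there is a closed null set $E\ni o$ such that
$\delta_x\star\delta_y\in L^1(H)$ whenever $x\notin E$, $y\ne o$. Then $Z^0(H)=\LA$.
\end{Thm}
\begin{proof}
(a) The three spaces lie in the topological centre. Suppose
$\mu+\fr m_1+\fr m_0=0$, with terms in the respective spaces. Then
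$\mu\star u_n=-\fr m_1\squ u_n\in M(H)\cap\Mi=\{0\}$ for all $n$. So $\mu=\fr m_1=0$,
and the sum is direct.

Let $\fr m\in Z_t(M(H)'')$. After subtracting a measure we may assume that $\fr m$
annihilates $C_0(H)$. Then so does $\fr m\squ u_n\in Z_t(L^1(H)'')$, and Theorem 1
gives $\fr m\squ u_n\in Z^\infty(H)$. We show that $\la\fr m\squ u_n,f\ra$ converges for
each bounded Borel function $f$. As in \cite[Lemma 3(b)]{Lo}, the idea is to replace
$f$ by a continuous function.

Lusin's theorem and a partition of unity give $g\in C_b(H)$ with
$\int|f-g|\,d\lambda_H<\infty$. For fixed $k$, (H1) and (H2) imply
$\la f-g,\delta_x\star u_k\ra\to0$ as $x\to\infty$. By \eqref{inf}, $\Mi\squ u_k$
annihilates $f-g$, and by (Z1) so does $Z^\infty(H)$. Since $g$ is continuous,
$\la g,\mu\star u_n\ra\to\la g,\mu\ra$ for all $\mu\in M(H)$. Thus
$\fr e\odot g=g$ for each cluster point $\fr e$ of $(u_n)$, and
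\[\la\fr m\squ u_n,f\ra=\la\fr m\squ u_n,g\ra\longrightarrow\la\fr m,g\ra .\]
By Grothendieck's theorem, $(\fr m\squ u_n)$ converges weakly to some $\fr m_1$ in the
closed subspace $Z^\infty(H)$. For $u\in L^1(H)$ we get
$\fr m_1\squ u=\lim\fr m\squ(u_n\star u)=\fr m\squ u$. So $\fr m-\fr m_1\in Z^0(H)$.

(b) Let $E\neq\emptyset$ be a closed null set and $w$ the distance from $E$ in a
compatible metric. We apply Lemma 3 to the restriction $T\colon M(H)\to M(E)$. Extend
the given $\phi_j$ to functions in the unit ball of $C_c(H)$, and put $\ep_1=1$. Given
$\ep_j$, choose $v_j=u_{n_j}$ with $n_j\ge j$ so large that, for all $x\in E\cap C_j$,
\[w\le\ep_j/2\quad\text{and}\quad|\phi_j-\phi_j(x)|\le1/j
\qquad\text{on }\supp(\delta_x\star v_j).\]
These measures $\delta_x\star v_j$ form a compact subset of $L^1(H)$. So there is
$0<\ep_{j+1}<\ep_j/2$ such that each of them gives mass at most $1/j$ to
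$\{w<\ep_{j+1}\}$.

The closed sets $\{\ep_{j+1}\le w\le\ep_j/2\}$ are disjoint and locally finite in
$H\setminus E$. By Tietze's theorem there is a continuous function $F$ on
$H\setminus E$, with $|F|\le1$, equal to $\phi_j$ on the $j$-th set. Put $F=0$ on $E$.
Then $\la F,\delta_x\star v_j\ra-\phi_j(x)\to0$ for $x\in E$, and
$\la F,\delta_x\star v_j\ra\to F(x)$ for $x\notin E$. Dominated convergence gives
\eqref{fact} with $F_0=F$. Hence $c_E\fr m=0$ for $\fr m\in Z^0(H)$.

The second assertion follows from $M(H)''=\C\delta_o\oplus M_0(H)''$ and
$L^1(H)\subseteq M_0(H)$.

(c) Let $\fr m\in Z^0(H)$, $\mu\in M_0(H)$. By (b),
$\fr m\in M(H\setminus E)''\subseteq M_0(H)''$. The assumption gives
$M(H\setminus E)\star\mu\subseteq L^1(H)$, so $\fr m\squ\mu\in L^1(H)''$. By Lemma 1(b),
$\fr m\squ\mu=\lim\fr m\squ(\mu\star u_n)=0$. Weak* continuity yields $\fr m\in\LA$.
\end{proof}

\begin{Rem}
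By \cite[Proposition 1(a)]{Lo}, part (c) applies with $E=\{0\}$ to the hypergroups
considered there. This gives back \cite[Theorem 2]{Lo}. For arbitrary $H$ we do not
claim a more explicit description of $Z^0(H)$.
\end{Rem}

We now come to the three families.

\begin{Lem}
Let $H=H_1\times H_2$ be commutative, where $H_1$ has property {\rm(A)} and $H_2$ may
be trivial. Put $T\mu=\int\nu_x\otimes\delta_z\,d\mu(x,z)$. Then
$T''\fr m\in M(\fr a\times H_2)$ for all $\fr m\in Z_t(M(H)'')$.
\end{Lem}
\begin{proof}
Given $(\phi_j)$, take $R_j\ge j$ with $\phi_j(t,z)=0$ for $|t|>R_j$. The functions
$\phi_j(\cdot,z)$, $z\in H_2$, form a relatively compact set in $C_0(\fr a)$. By (A) we
can choose $y_j=s_jx_0$ so that the balls $\{|t-y_j|\le R_j\}$ are disjoint and
\[|\la\phi_j(\cdot,z),\ \delta_{-y_j}*(\delta_x\star\delta_{y_j})-\nu_x\ra|\le1/j
\qquad(|x|\le j,\ z\in H_2).\]
For $|x|\le j$ the measure $\delta_x\star\delta_{y_j}$ is carried by the $j$-th ball.
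So \eqref{fact} holds with $F(t,z)=\sum_j\phi_j(t-y_j,z)$, $F_0=0$ and
$v_j=\delta_{(y_j,o)}$.
\end{proof}

\begin{Thm}
Let $H$ be a Ch\'ebli--Trim\`eche hypergroup. If $A(x)e^{-2\rho x}$ is bounded, then
$Z^\infty(H)=\{0\}$. Otherwise
\[Z^\infty(H)=\overline{\operatorname{span}}\,\bigl(L^1_0(H)\squ\Mi\bigr)\neq\{0\}.\]
Thus $L^1(H)$ is strongly Arens irregular if and only if $A(x)e^{-2\rho x}$ is bounded.
\end{Thm}
\begin{proof}
Regard $M(H)''$ as a subspace of $M(\R)''$, whose Arens product we write $\sqs$.
Proposition 1(a) and \eqref{inf} give $u\squ\fr n=Su\sqs\fr n$ for $u\in L^1(H)$,
$\fr n\in\Mi$. Passing to weak* limits we obtain, as in \cite[Lemma 1]{Lo},
\begin{equation}\label{asy}
\fr m\squ\fr n=S''\fr m\sqs\fr n\qquad(\fr m\in L^1(H)'',\ \fr n\in\Mi).
\end{equation}

Suppose that $A(x)e^{-2\rho x}$ is unbounded, and let $u\in L^1_0(H)$. Then
$Su\in L^1_0(\R)$ and $\|S(u\star\mu)\|\le\int\|Su*\nu_x\|\,d|\mu|(x)$. By
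Proposition 1(b) and \eqref{inf}, $S''(u\squ\fr p)=0$ for all $\fr p\in\Mi$. So
\eqref{asy} gives $u\squ\Mi\squ\Mi=\{0\}$, and the Corollary yields the formula for
$Z^\infty(H)$. Choose $u\in L^1_0(H)$ and $\xi\in\R$ with $\widehat{Su}(\xi)\ne0$, and let
$\fr p$ be a cluster point of $(\delta_n)$. The value of $u\squ\fr p=Su\sqs\fr p$ at the
function $e^{-i\xi t}$ has modulus $|\widehat{Su}(\xi)|$. Hence $Z^\infty(H)\neq\{0\}$.

In the bounded case we argue as in \cite[Corollary 2]{Lo}. Let $\fr m\in Z^\infty(H)$.
By Lemma 4, $S''\fr m\in M(\R)$. Proposition 1(c) shows that $\la\phi,\nu_x\ra\to0$ as
$x\to\infty$ for $\phi\in C_0(\R)$, so $S''\fr m=0$ by \eqref{inf}. For $v\in L^1(\R)$ it
also gives $\|v*\nu_x-v*\nu_\infty*\delta_x\|\to0$. Hence
$(v*\nu_\infty)\sqs\fr m=v\sqs S''\fr m=0$. By Wiener's Tauberian theorem
$L^1(\R)*\nu_\infty$ is dense in $L^1(\R)$. Thus $u_n\squ\fr m=Su_n\sqs\fr m=0$ for all
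$n$, and $\fr m=0$.
\end{proof}

\begin{Rem}
Exponential growth alone does not decide the question. For $0\le\ep\le\frac12$ the
functions $A(x)=(1+x^2)^\ep\sinh^2x$ define Ch\'ebli--Trim\`eche hypergroups with
$\rho=1$. Only for $\ep=0$, the Naimark hypergroup, is $L^1(H)$ strongly Arens irregular.
\end{Rem}

\begin{Thm}
Let $H=G//K$ for a semisimple pair of arbitrary real rank. Then
\[Z_t(L^1(H)'')=L^1(H),\qquad Z_t(M(H)'')=M(H)\oplus\LA ,\]
and $\LA\neq\{0\}$.
\end{Thm}
\begin{proof}
Dividing out the centre and the compact factors of $G$ does not change $H$. So
$H=H_1\times\dots\times H_l$, where $H_i=G_i//K_i$ with $G_i$ simple and non-compact.
We regard $M(H_i)$ as a subalgebra of $M(H)$ and take
$u_n=u^1_n\star\dots\star u^l_n$, where $(u_n^i)$ is the corresponding sequence for $H_i$.

($\alpha$) We claim that $\fr m\squ u\in M(H)$ for $\fr m\in Z_t(M(H)'')$ and
$u\in L^1(H_i)$. Let $T$ be the operator of Lemma 4 for the factor $H_i$. Disintegrate
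$\mu\in M(H)$ over the product of the other factors:
$\mu=\int\mu_z\otimes\delta_z\,d\tau(z)$, with $\tau\ge0$ and $\mu_z\in M(H_i)$. The norms
of $\mu$, $\mu\star u$, $T\mu$ are the $\tau$-integrals of the norms of $\mu_z$,
$\mu_z\star u$, $S\mu_z$. So Proposition 2(b) gives, for every $\ep>0$,
\[\|\mu\star u\|\le\ep\|\mu\|+C_\ep\|T\mu\|\qquad(\mu\in M(H)).\]
Take a bounded net of measures $\mu_\beta\to\fr m$ weak*. By Lemma 4, $(T\mu_\beta)$
converges weakly to a measure. Passing to convex combinations, we may assume that it
converges in norm. The inequality then shows that $(\mu_\beta\star u)$ is a Cauchy net.
Its limit is $\fr m\squ u$, which proves the claim.

For $\fr m\in Z^\infty(H)$ we get $\fr m\squ u_n\in M(H)\cap\Mi=\{0\}$. So
$Z^\infty(H)=\{0\}$, and Theorem 1 gives the first formula.

($\beta$) Let $\fr m\in Z^0(H)$. By ($\alpha$), $\fr m\squ u^i_n$ is a measure. Its
products with $L^1(H)$ vanish, so it is zero. By Theorem 2(b), $\fr m$ is carried by
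$\fr a^+$; in particular $\fr m\in M_0(H)''$. Let $\mu\in M(H)$ be carried by
$\{y:y_i\ne0\}$. For $\nu\in M(\fr a^+)$,
\[
\|\nu\star\mu\star u_n^i-\nu\star\mu\|\le
\iint\|\delta_{x_i}\star\delta_{y_i}\star u^i_n-\delta_{x_i}\star\delta_{y_i}\|
\,d|\nu|(x)\,d|\mu|(y)\longrightarrow0,
\]
because $\delta_{x_i}\star\delta_{y_i}\in L^1(H_i)$ by the theorem of Graczyk and Sawyer
((S4) in the Appendix). Lemma 1(a) with $v_n=u_n^i$ now gives
$\fr m\squ\mu=\lim\fr m\squ u^i_n\squ\mu=0$. Every element of $M_0(H)$ is a sum of $l$
such measures $\mu$. Hence $\fr m\in\LA$, and Theorem 2 gives the second formula.

($\gamma$) To find a non-zero element of $\LA$ we use the idea of
\cite[Proposition 3]{Lo}, with the measures $\sigma_t$ in place of point masses. We claim
that for $\fr n\in M_0(H)''$ and $F\in M(H)'$ the function
\[t\mapsto\la\fr n\odot F,\sigma_t\ra=\la\fr n,F\cdot\sigma_t\ra\qquad(1\le t\le2)\]
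is Lebesgue measurable. Let the bounded Borel function $f$ represent $F$ on $L^1(H)$.
By Proposition 2(c), $F\cdot\sigma_t$ is given on $M_0(H)$ by the function
$y\mapsto\la f,\sigma_t\star\delta_y\ra$. If $\fr n$ is carried by $\{|y|\ge1/k\}$ for some
$k$, that proposition shows that our function of $t$ is continuous. If $\fr n$ is carried
by $\{0<|y|<1/k\}$ for every $k$, it shows that the function equals
$\la\fr n,1\ra\la f,\sigma_t\ra$ almost everywhere. By Discussion ($\alpha$), elements of
these two kinds span a norm dense subspace of $M_0(H)''$. The claim follows.

The $\sigma_t$ have disjoint supports, so they define an isometry
$V\colon\ell^1([1,2])\to M_0(H)$. The bounded Lebesgue measurable functions form a proper
closed subspace of $\ell^\infty([1,2])$. If $\fr q\neq0$ is a functional annihilating it,
then $0\ne V''\fr q\in\LA$.
\end{proof}

\begin{Thm}
Let $K$ be a closed subgroup of $O(d)$, $d\ge1$, and $H=(\R^d\rtimes K)//K$. If $K$ has
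a finite orbit other than $\{0\}$, then $L^1(H)$ and $M(H)$ are strongly Arens irregular.
Otherwise $Z^\infty(H)\ne\{0\}$, and neither of them is.
\end{Thm}
\begin{proof}
Suppose that $Ky$ is finite, $y\ne0$. We apply Lemma 3 to the identity of $M(H)$. Regard
the given $\phi_j$ as $K$-invariant functions on $\R^d$ vanishing for $|x|>R_j$, where
$R_j\ge j$. Choose $t_j$ growing so fast that all the closed balls of radius $R_j$ about
points of $t_jKy$, $j\in\N$, are disjoint. The function
$F(x)=\sum_j\sum_{z\in t_jKy}\phi_j(x-z)$ is bounded and $K$-invariant, and
$\int F(x+z)\,dm_{t_jy}(z)=\phi_j(x)$ for $|x|\le j$. So \eqref{fact} holds with
$v_j=m_{t_jy}$ and $F_0=0$. Hence $Z_t(M(H)'')=M(H)$, and Lemma 1(b) gives the result for
$L^1(H)$.

Suppose there is no such orbit. Let $\fr p$ be a cluster point of $(f_j)_{j\in\N}$; then
$\fr p\in\Mi$. Let $\fr n\in\Mi$. Every invariant measure satisfies
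$\mu=\int m_y\,d\mu(y)$. So \eqref{inf} and Proposition 3(b) give
$\|f_j\squ\fr n\|\to0$, whence $\fr p\squ\fr n=0$. By Proposition 3(a),
\[\|\mu\squ\fr p\|\le\iint e^{-\pi|\xi|^2}|\hat m_y(\xi)|\,d\xi\,d|\mu|(y)
\qquad(\mu\in M(H)).\]
Proposition 3(b) and Discussion ($\beta$) now give $\fr n\squ\fr p=0$. By the Corollary,
$u_1\squ\fr p\in Z^\infty(H)$.

Finally, $\|u_1*f_j\|$ has a positive limit, while the mass of $|u_1*f_j|$ on any compact
set tends to $0$. Weakly convergent sequences in $L^1(\R^d)$ are uniformly tight, so
$(u_1*f_j)$ is not weakly null. Thus $u_1\squ\fr p\ne0$ for a suitable $\fr p$.
\end{proof}

\section{Products in the three families of hypergroups}

\begin{proof}[\bf Proof of Proposition 1]
For $A$ of class $C^2$, parts (a) and (c) are essentially contained in
\cite[Propositions 1(b), 2(b)]{Lo}; for the limits $\nu_x$ see also \cite{F}. We give
proofs which do not need this assumption. Let $\mathcal L$ and $\psi_z$ be as in the
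Appendix, and put
\[a=\frac{A'}{2A}-\rho,\qquad b=a+2\rho .\]
The function $a$ decreases to $0$, and $\int_1^\infty a<\infty$ exactly when
$A(x)e^{-2\rho x}$ is bounded.

\smallskip\noindent{\bf(a)}
For $z>0$ the equation $A\psi_z'=(z^2+2\rho z)\int_0^xA\psi_z$ shows that $\psi_z$ is
positive and increasing. The function $w=\psi_z'/\psi_z\ge0$ satisfies
\[w'=(z-w)(z+w+2\rho)-2aw.\]
Thus $w'\le-\ep z$ where $w\ge z+\ep$, and for large $x$ we have $w'\ge\ep z/2$ where
$w\le z-\ep$. So $w(x)\to z$, and $\psi_z(y+t)/\psi_z(y)\to e^{zt}$ as $y\to\infty$,
uniformly for $|t|\le R$. Since $\psi_z$ is multiplicative,
\[\int e^{zt}\,d\bigl(\delta_{-y}*(\delta_x\star\delta_y)\bigr)(t)\longrightarrow\psi_z(x)
\quad\text{uniformly for }x\le R .\]
These probability measures live on $[-R,R]$, and the functions $e^{zt}$, $z>0$, span a
dense subspace of $C[-R,R]$. This proves (A), with $\int e^{zt}d\nu_x(t)=\psi_z(x)$. By
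analyticity this holds for all $z\in\C$. Hence $\widehat{S\mu}(\xi)=\int\psi_{-i\xi}\,d\mu$,
and $S$ is multiplicative. For $\xi\neq0$ the function $\psi_{-i\xi}$ is not constant, so
$S(L^1_0(H))\ne\{0\}$.

For the last assertion we may assume $u=g\lambda_H$ with $g\in C_c^\infty(]0,R[)$. Let
$y>R+1$. Then $u\star\delta_y=F\lambda_H$, where $F(x)=\la g,\delta_x\star\delta_y\ra$ is
$C^2$ and supported in $[y-R,y+R]$. Integration by parts shows that
$(\mathcal LF)\lambda_H$ and $((\mathcal Lg)\lambda_H)\star\delta_y$ have the same integral
against every $\psi_z$, so they are equal. Thus $\int|(AF')'|\,dx$, and with it
$\sup|AF'|$, is bounded independently of $y$. Since $(AF)'=AF'+(A'/A)AF$, the Lebesgue
densities of $\delta_{-y}*(u\star\delta_y)$ have uniformly bounded variation. They
therefore form a relatively compact set in $L^1[-R,R]$. By (A), $Su$ is their only
possible limit as $y\to\infty$.

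\smallskip\noindent{\bf(b)}
Let $z=-i\xi$, $\xi\in\R$, and put $p=\frac12(\psi_z+\psi_z'/z)$,
$q=\frac12(\psi_z-\psi_z'/z)$. These functions are smooth in $\xi$, because
$\psi_z'/z=(z+2\rho)A^{-1}\int_0^xA\psi_z$. We have $\hat\nu_x(\xi)=p(x)+q(x)$ and
\begin{equation}\label{tel}
p'=(z-a)p+bq,\qquad q'=ap-(z+b)q .
\end{equation}
This is a telegraph system as in \cite{Kac}, with variable rates. Let $1\le s\le x$.
Expand the transition matrix of \eqref{tel} from $s$ to $x$ by iterated variation of
constants, with the off-diagonal part as perturbation. Since $a,b\ge0$ and
$e^{\pm zt}=\hat\delta_{\pm t}(\xi)$, it is the Fourier transform of a $2\times2$ matrix
$P(x,s)$ of non-negative measures on $\R$. For $\xi=0$ the sum $p+q$ is constant along
every solution, so each column of $P(x,s)$ has total mass $1$. We call such matrices
stochastic.

Let $\upsilon$ be the uniform distribution on $[-1,1]$. For $n\ge1$ the first order term
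in the lower left entry of $P(n+1,n)$ is
\[
\int_n^{n+1}\exp\Bigl(-\int_n^ra-\int_r^{n+1}b\Bigr)\,a(r)\,\delta_{2r-2n-1}\,dr
\ \ge\ \theta_n\upsilon ,
\]
where $\theta_n=e^{-b(1)}a(n+1)<1$. As $b\ge a$, the same bound holds for the upper
right entry. Thus
\[P(n+1,n)=\theta_n\,\upsilon*\begin{pmatrix}0&\delta_0\\ \delta_0&0\end{pmatrix}
+(1-\theta_n)Q_n\]
with $Q_n$ stochastic. Multiplying out, we get for $N+1\le x<N+2$
\[P(x,1)=\sum_{k=0}^Nc_{N,k}\,\upsilon^{*k}*Q_{x,k},\qquad
\sum_kc_{N,k}s^k=\prod_{n=1}^N(1-\theta_n+\theta_ns),\]
with $Q_{x,k}$ stochastic. By assumption $\sum\theta_n=\infty$. So for fixed $k$ we have
$c_{N,k}\le2^k\prod_{n\le N}(1-\theta_n/2)\to0$, while $\sum_kc_{N,k}=1$.

The functions $v$ with $\hat v\in C_c^\infty(\R\setminus\{0\})$ are dense in $L^1_0(\R)$.
For such $v$ define $v_1,v_2$ by $\hat v_1=\hat v\,p(1)$, $\hat v_2=\hat v\,q(1)$. Then
\[\|v*\nu_x\|\le\sum_kc_{N,k}\bigl(\|\upsilon^{*k}*v_1\|+\|\upsilon^{*k}*v_2\|\bigr).\]
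As $k\to\infty$, $(\sin\xi/\xi)^k\hat v_i\to0$ in $C_c^\infty$, and hence
$\|\upsilon^{*k}*v_i\|\to0$. This proves (b).

\smallskip\noindent{\bf(c)}
Here $\rho>0$, as $A$ is unbounded. Since $P(x,1)$ is stochastic,
$|p(x)|+|q(x)|\le|p(1)|+|q(1)|$ for $x\ge1$. The second equation in \eqref{tel}, with
$b\ge2\rho$ and $a\to0$, gives $q(x)\to0$ locally uniformly in $\xi$. Put
$\gamma=\rho/(\rho+z)$ and $W=e^{-zx}(p+\gamma q)$. By \eqref{tel},
\[W'=-a(1-\gamma)e^{-zx}(p-q).\]
As $a$ is integrable on $[1,\infty[$, the function $W(x)$ converges as $x\to\infty$,
locally uniformly in $\xi$. Then $e^{-zx}\hat\nu_x(\xi)$ converges in the same way to the
same limit. L\'evy's continuity theorem gives $\nu_\infty$, with
$\hat\nu_\infty(\xi)=\lim W(x)$.

Let $\xi\ne0$, so that $|\gamma|<1$. From \eqref{tel} and $A'/A=a+b$ we get
\[\bigl(A(|p|^2-|q|^2)\bigr)'=2\rho A|p+q|^2 .\]
Integration from $0$ gives $|p|>|q|$ for $x>0$. Therefore $|W|\ge(1-|\gamma|)|p|>0$ and
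$|W'/W|\le4a/(1-|\gamma|)$. This is integrable on $[1,\infty[$, so $\lim W(x)\ne0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition 2]
We use the notation and the facts (S1)--(S3) of the Appendix. The letter $C$ denotes
varying constants.

\smallskip\noindent{\bf(a)}
The measure $\delta_x\star\delta_y$ is the distribution of $\kappa(e^xke^y)$, $k\in K$.
The support condition follows from (S1) and commutativity. Write $g=e^xk$ in Iwasawa
form $g=k_1e^{\iota(g)}n$, with $\iota(g)\in\fr a$. Then
$ge^y=k_1e^{\iota(g)+y}(e^{-y}ne^y)$. For $y=sx_0$ and $s\to\infty$ we have
$e^{-y}ne^y\to1$ and eventually $\iota(g)+y\in\fr a^+$, uniformly for $g$ in compact sets.
By (S1), $\kappa(ge^y)-y\to\iota(g)$ in the same sense. So (A) holds, and $\nu_x$ is the
distribution of $\iota(e^xk)$. The formula for $\varphi_\lambda$ in (S2) now gives
\begin{equation}\label{abel}
\widehat{S\mu}(\xi)=\tilde\mu(\xi+i\rho)\qquad(\xi\in\fr a^*).
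\end{equation}

\noindent{\bf(b)}
By approximation we may assume that $\mu$ has compact support and that $u$ is a smooth
bi-invariant function with compact support. The same is then true of $F=\mu\star u$. Put
$f(x)=F(e^x)$. Let $w(x)$ be the least value of a simple root at $x$, and let $0<\eta<1$.

\emph{Near the walls.} With $f_1=|f|+|\partial_{x_0}f|$ we have
$|f(x)|\le\int_0^1f_1(x+sx_0)\,ds$. Also $\Delta(x)\le\Delta(x+sx_0)$ and
$w(x+sx_0)=w(x)+s$. Hence
\[
\int_{0<w<\eta}|f|\Delta\,dx\le\int_0^1\!\int_{s<w<s+\eta}f_1\Delta\,dx\,ds
\le\eta\int_{\fr a^+}f_1\Delta\,dx .
\]
On $G/K$ the function $F$ is an integral, with respect to $\mu$, of translates of $u$ by
isometries. So the last integral is at most $(\|u\|_1+|x_0|\,\|\nabla u\|_1)\|\mu\|$. We fix
$\eta$, independently of $\mu$, so that the region $0<w<\eta$ contributes at most
$\ep\|\mu\|$ to $\|F\|_1$.

\emph{Away from the walls.} As in the proof of the Paley--Wiener theorem (\cite{Ga},
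\cite{He}), we move the contours in (S3), here to $\fr a^*+i\rho$. By \eqref{abel},
\begin{gather*}
e^{2\rho(x)}f(x)=C\sum_{\gamma\in\Lambda}e^{-\gamma(x)}
\int_{\fr a^*}\widehat{S\mu}(\xi)\,b_\gamma(\xi+i\rho)\,e^{i\xi(x)}\,d\xi,\\
b_\gamma(\lambda)=\tilde u(\lambda)\,\mathbf c(-\lambda)^{-1}\Gamma_\gamma(\lambda).
\end{gather*}
Put $h=\frac\eta2x_0$. Since $\rho$ lies in the \emph{open} chamber, (S2), (S3) and Cauchy's
estimates show that the functions $\xi\mapsto e^{-\gamma(h)}b_\gamma(\xi+i\rho)$ form a
bounded set in the Schwartz space. Consequently there are $k_\gamma\in L^1(\fr a)$,
independent of $\mu$, with
\[e^{2\rho(x)}f(x)=\sum_\gamma e^{-\gamma(x)}(k_\gamma*S\mu)(x),\qquad
\|k_\gamma\|_1\le Ce^{\gamma(h)} .\]
For $w(x)\ge\eta$ we have $\gamma(x)\ge2\gamma(h)$, and $\Delta(x)\le Ce^{2\rho(x)}$. So
\[\int_{w\ge\eta}|f|\Delta\,dx\le C\sum_{\gamma\in\Lambda}e^{-\gamma(h)}\,\|S\mu\| .\]
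The series converges, and (b) follows.

\smallskip\noindent{\bf(c)}
Let $\vartheta$ be the Cartan involution. For each simple root $\alpha$ fix a root vector
$E_\alpha$ such that $P_\alpha=E_\alpha-\vartheta E_\alpha\in\fr p$ has norm $1$, and put
$K_\alpha=E_\alpha+\vartheta E_\alpha\in\fr k$. Given $y\neq0$, put $r=\min(|y|,1)$ and
choose $\alpha$ with $\alpha(y)$ maximal. Then $\coth\alpha(y)\le C/r$.

Let $f$ be smooth and bi-invariant, $|f|\le1$. Define $\Psi(gK)=f(e^yg)$ on $G/K$. In
polar coordinates $(t,\omega)\mapsto e^{t\omega}K$ we have
$\la f,\sigma_t\star\delta_y\ra=\int\Psi(t,\omega)\,d\omega$. The function $\Psi$ is invariant
under $e^{-y}Ke^y$, whose Lie algebra contains
\[\operatorname{Ad}(e^{-y})K_\alpha=\cosh\alpha(y)\,K_\alpha-\sinh\alpha(y)\,P_\alpha .\]
For the corresponding Killing fields this means
$P_\alpha\Psi=\coth\alpha(y)\,K_\alpha\Psi$. The field $K_\alpha$ is tangent to the spheres.
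The radial component of $P_\alpha$ is $\ell(\omega)=\la P_\alpha,\omega\ra$, since a Killing
field has constant inner product with the velocity of a geodesic. Hence
\[\ell\,\partial_t\Psi=Y_t\Psi\qquad(1\le t\le3),\]
where $Y_t$ is a vector field on $\Sp$ of $C^1$-norm at most $C/r$.

For $0<\ep\le1$ put $\chi=\ell/(\ell^2+\ep^2)$. Its $C^1$-norm is at most $C\ep^{-2}$. The
distribution of $\ell$ has a bounded density near $0$, so
$\int|1-\chi\ell|\,d\omega\le C\ep$. Integration by parts gives
\[\Bigl|\frac d{dt}\int\chi\ell\,\Psi\,d\omega\Bigr|
=\Bigl|\int\Psi\operatorname{div}(\chi Y_t)\,d\omega\Bigr|\le\frac C{\ep^2r}.\]
Taking the supremum over $f$, we obtain
$\|(\sigma_t-\sigma_s)\star\delta_y\|\le C(\ep+\ep^{-2}|t-s|/r)$. For $0<|t-s|\le r$ take
$\ep=(|t-s|/r)^{1/3}$; otherwise the asserted estimate is trivial. Averages of the
$\sigma_s$ over intervals lie in the ideal $L^1(H)$. By norm continuity,
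$\sigma_t\star\delta_y\in L^1(H)$.

Now let $f$ be a Borel function on $H$ with $|f|\le1$, written as a $K$-invariant function
$f(t,\omega)$ on $G/K$. Almost every $t\in[1,2]$ is a Lebesgue point of the
$L^1(\Sp)$-valued function $s\mapsto f(s,\cdot)$. Fix such a $t$ and $0<\ep<1$. Choose a
$K$-invariant $\phi\in C(\Sp)$ with $\|\phi-f(t,\cdot)\|_1<\ep^2$, and regard it as a
function on $H\setminus\{0\}$ independent of the radius. For $0<|y|<\frac14$ put
\[\tau_y=\frac1{\ep|y|}\int_t^{t+\ep|y|}\sigma_s\,ds .\]
Then $\|(\tau_y-\sigma_t)\star\delta_y\|\le C\ep^{1/3}$. For radii in $[\frac12,3]$ the
Riemannian volume is comparable to $ds\,d\omega$. By (H2) and (A), the measure
$\tau_y\star\delta_y$ therefore has density at most $C/(\ep|y|)$ and lives on radii in
$[t-2|y|,t+2|y|]$. So
\[\limsup_{y\to0}|\la f-\phi,\tau_y\star\delta_y\ra|\le
\limsup_{y\to0}\frac C{\ep|y|}\int_{t-2|y|}^{t+2|y|}\|f(s,\cdot)-\phi\|_1\,ds\le4C\ep .\]
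By continuity, $\la\phi,\tau_y\star\delta_y\ra\to\la\phi,\sigma_t\ra$, and
$|\la\phi-f,\sigma_t\ra|<\ep^2$. Letting $\ep\to0$ finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition 3]
{\bf(a)} We have
\[R^d\,|(f_R*\mu)(R\xi)|=\Bigl|\int e^{-\pi|\xi-x/R|^2}e^{i|x|^2/(2R)}
e^{-i\la\xi,x\ra}\,d\mu(x)\Bigr| ,\]
and the integral converges to $e^{-\pi|\xi|^2}\hat\mu(\xi)$ in $L^1(d\xi)$.

\smallskip\noindent{\bf(b)}
Write $y=t\omega$ with $|\omega|=1$. By the Cauchy--Schwarz inequality,
\[\Bigl(\int e^{-\pi|\xi|^2}|\hat m_y|\,d\xi\Bigr)^2\le\int e^{-\pi|\xi|^2}|\hat m_y|^2\,d\xi
=\int_Ke^{-t^2|k\omega-\omega|^2/(4\pi)}\,dk .\]
As $t\to\infty$ the right side decreases to the Haar measure of the stabilizer of
$\omega$, which is $0$. By Dini's theorem the convergence is uniform in $\omega$.

For the second limit, let $\eta_l$ be the uniform distribution on a segment of length $l$.
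The number $\|f_R*\eta_l\|$ does not depend on the position of the segment. Suppose
$|y_j|\to\infty$ and $y_j/|y_j|\to\omega$. Since $K\omega$ is infinite, there is $Z$ in the Lie
algebra of $K$ with $|Z\omega|=1$. Let $\tau_j$ be the image of the uniform distribution on
$[0,l]$ under $s\mapsto\exp(sZ/|y_j|)y_j$. Its $K$-average is $m_{y_j}$, and $f_R$ is radial,
so $\|f_R*m_{y_j}\|\le\|f_R*\tau_j\|$. We have $\exp(sZ/|y_j|)y_j-y_j\to sZ\omega$ uniformly
on $[0,l]$, and hence $\|f_R*\tau_j\|\to\|f_R*\eta_l\|$. By compactness of the unit sphere,
\[\limsup_{|y|\to\infty}\|f_R*m_y\|\le\|f_R*\eta_l\| .\]
By (a), the right side tends to $\int e^{-\pi|\xi|^2}|\hat\eta_l|\,d\xi$ as $R\to\infty$. This
in turn tends to $0$ as $l\to\infty$.
\end{proof}

\section*{Appendix: Conditions and quoted results}
\noindent{\bf Ch\'ebli--Trim\`eche hypergroups.}
We follow \cite[Section 3.5]{BH}. The function $A$ is continuous, increasing and unbounded
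on $[0,\infty[$. On $]0,\infty[$ it is positive and $C^1$, and $A'/A$ decreases to a limit
$2\rho\ge0$. Near $0$ it is a positive power of $x$ times a smooth, even, positive function.
Put $\mathcal Lf=(Af')'/A$. The associated hypergroup $H=[0,\infty[$ is characterized as
follows: for even $g\in C^\infty(\R)$, the function $U(x,y)=\la g,\delta_x\star\delta_y\ra$ is
$C^2$ and satisfies $\mathcal L_xU=\mathcal L_yU$, $U_y(x,0)=0$. It is commutative,
$d\lambda_H=A\,dx$, and $\supp(\delta_x\star\delta_y)\subseteq[\,|x-y|,x+y]$.

For $z\in\C$ let $\psi_z$ be the solution of
\[\mathcal L\psi=(z^2+2\rho z)\psi,\qquad\psi(0)=1,\quad\psi'(0)=0 .\]
It is entire in $z$ and multiplicative:
$\la\psi_z,\delta_x\star\delta_y\ra=\psi_z(x)\psi_z(y)$. All characters of $H$ occur among
the $\psi_z$. By the uniqueness theorem for Fourier transforms (\cite[Section 2.2]{BH}), the
$\psi_z$ therefore separate compactly supported measures.

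\medskip\noindent{\bf Semisimple pairs.}
Let $m_\alpha$ be the root multiplicities, $\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha$, and
$\Lambda$ the set of non-negative integer combinations of simple roots. Define
$\kappa(g)\in\overline{\fr a^+}$ and $\iota(g)\in\fr a$ by $g\in Ke^{\kappa(g)}K$ and
$g\in Ke^{\iota(g)}N$.
\begin{itemize}
\item[(S1)] $|\kappa(gg')-\kappa(g)|\le|\kappa(g')|$ (\cite[Lemma 2.3]{Kas}). The Haar measure
of $H$ is $\Delta(x)\,dx$, with $\Delta=C\prod_{\alpha>0}(\sinh\alpha)^{m_\alpha}$
(\cite[Ch.\,I, \S5]{He}).
\item[(S2)] The spherical functions are
$\varphi_\lambda(g)=\int_Ke^{(i\lambda-\rho)(\iota(gk))}dk$. The transform
$\tilde\mu(\lambda)=\int\varphi_{-\lambda}\,d\mu$ is multiplicative on compactly supported
bi-invariant measures. For bi-invariant $F\in C_c^\infty(G)$, the function $\tilde F$ is entire
and rapidly decreasing, uniformly for bounded $\operatorname{Im}\lambda$
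(\cite[Ch.\,IV, \S\S4, 7]{He}).
\item[(S3)] For such $F$ and $x\in\fr a^+$, Harish-Chandra's expansion and the inversion
formula give
\[F(e^x)=C\sum_{\gamma\in\Lambda}e^{-(\rho+\gamma)(x)}\int_{\fr a^*}\tilde F(\lambda)\,
\mathbf c(-\lambda)^{-1}\Gamma_\gamma(\lambda)\,e^{i\lambda(x)}\,d\lambda .\]
Consider the tube where $\operatorname{Im}\lambda$ lies in the closed positive chamber. Each of
the functions $\mathbf c(-\lambda)^{-1}$ and $\Gamma_\gamma(\lambda)$ is holomorphic near it. On
the tube, $\mathbf c(-\lambda)^{-1}$ has polynomial growth, and for every $h\in\fr a^+$ one has
Gangolli's estimate $|\Gamma_\gamma(\lambda)|\le C_he^{\gamma(h)}$
(\cite{Ga}, \cite[Ch.\,IV, \S\S5, 7]{He}).
\item[(S4)] If $G$ is simple, $x\in\fr a^+$ and $y\ne0$, then $\delta_x\star\delta_y$ is
absolutely continuous (\cite{GS}).
\end{itemize}

\end{document}
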